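\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate{label={\rm(\alph*)}}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\autGM}{\Aut_M(G^*)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the descendant theorem\\ for finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Eick and Horn that
classifies the descendants of a finite group by orbits of subgroups of a
covering group. We also show that the acting group can be replaced by an
explicit subgroup. This removes cohomology from the descendant algorithm.
\end{abstract}

\section{Introduction}

Lists of the groups of a given order are usually built by extending smaller
groups, and the main difficulty is to discard isomorphic copies; see
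\cite{BEO} for the history. For $p$-groups, O'Brien \cite{OB} does this by
computing orbits of subgroups of a covering group. Eick and Horn \cite{EH}
extended the method beyond $p$-groups. Their main theorem states that the
descendants of a finite group $G$ are the quotients of a covering group $G^*$
by its allowable subgroups, and that the isomorphism types correspond to the
orbits of a group $\autGM$ of automorphisms. This is
\cite[Lemmas 17, 19 and Theorems 18, 20, 21]{EH}, in the numbering of the
arXiv version.

The treatment in \cite{EH} quotes three theorems of Gasch\"utz: on nilpotency
modulo the Frattini subgroup, on relation modules \cite{G54}, and on lifting
generators \cite{G55}. To obtain the acting group it also needs compatible
pairs, unit groups of centralizer algebras and a stabilizer in second
cohomology. Similar covering groups occur earlier in the work of Niemeyer
\cite{N}, and later in that of Dietrich and Hulpke \cite{DH}, who also rely on
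\cite{G54,G55}. The recent canonical labelling algorithm \cite{BDH} uses
cohomology in place of covering groups.

Our aim is to prove the theorem in full, for every finite group of positive
$F$-class and every generating set, with none of these tools. Beyond basic
facts on nilpotent and free groups, we use only the Frattini argument and
inclusion--exclusion. There are two simplifications.

First, one comparison of two sets of the same size shows that isomorphisms
between quotients of $G^*$ lift to $G^*$. It yields at once the isomorphism
criterion, the automorphism groups of the descendants, the lifting of
$\Aut(G)$ and the uniqueness of $G^*$, which are four separate theorems in
\cite{EH}. The counting principle is not new: it is that of Roquette's proof
of the lemma of Gasch\"utz, see \cite[Lemma 17.7.2]{FJ}. The gain in this step
is in length and prerequisites.

Second, an isomorphism between descendants that is trivial on $G$ is obtained
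by multiplying the generators of $G^*$ by elements of the nucleus. Hence the
cohomological determination of $\autGM$ in \cite[Section 4.3]{EH} can be
dropped. It also follows that descendants can be classified with no counting
and no form of the lemma of Gasch\"utz. Automorphisms of this shape are
familiar for $p$-groups, but we have not seen them used for this purpose.

\section{The setting and the main theorem}

In this section we recall the definitions of \cite{EH} and state the theorem.
Maps are written on the left. For a group $Y$ we denote by $Y^k$ the subgroup
generated by the $k$-th powers, and by $Y^{(n)}$ the $n$-fold direct power.

Let $X$ be a finite group with Fitting subgroup $F(X)$, and let $k(X)$ be the
product of the distinct primes dividing $|F(X)|$. The \emph{$F$-central
series} is given by
\[ \nu_0(X)=F(X),\qquad \nu_{i+1}(X)=[\nu_i(X),F(X)]\,\nu_i(X)^{k(X)}. \]
This is the series of \cite{EH}, because an abelian section of $F(X)$ is a
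direct product of elementary abelian groups exactly when its exponent divides
$k(X)$. Its terms are preserved by isomorphisms. The \emph{$F$-class} of $X$
is the least $c$ with $\nu_c(X)=1$, and the \emph{$F$-rank} is
$|\nu_0(X)/\nu_1(X)|$.

Fix a finite group $G$ of $F$-class $c\ge1$ and put $k=k(G)$. A
\emph{descendant} of $G$ is a finite group $H$ of $F$-class $c+1$ with
$H/\nu_c(H)\cong G$. Choose any generators $g_1,\dots,g_n$ of $G$, and map the
free group $F_n$ on $f_1,\dots,f_n$ onto $G$ by $f_i\mapsto g_i$. Let $R$ be
the kernel and $L$ the preimage of $F(G)$. The \emph{covering group}, the
\emph{multiplicator} and the \emph{nucleus} are
\[ G^*=F_n/[R,L]R^k,\qquad M=R/[R,L]R^k,\qquad N=\nu_c(G^*). \]
The group $G^*$ is finite, since $M$ is finitely generated, abelian and of
exponent dividing $k$. Let $x_i$ be the image of $f_i$ in $G^*$, and let
$\pi\colon G^*\to G$ be the projection. A normal subgroup $U$ of $G^*$ is
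\emph{allowable} if $U<M$ and $NU=M$. The stabilizer of $M$ in $\Aut(G^*)$ is
denoted by $\autGM$.

\begin{theorem}[Eick and Horn]\label{main}
\leavevmode
\begin{enumerate}
\item Up to isomorphism, the descendants of $G$ are exactly the groups $G^*/U$
with $U$ allowable.
\item The group $\autGM$ permutes the allowable subgroups. Two of them have
isomorphic quotients if and only if they lie in the same orbit.
\item For allowable $U$, the natural map from the stabilizer of $U$ in
$\autGM$ to $\Aut(G^*/U)$ is surjective.
\end{enumerate}
\end{theorem}

The proof consists of the following classical lemma and Sections
\ref{cover}--\ref{isom}.

\begin{lemma}\label{frat}
Let $X$ be a finite group and let $Z\le\nu_1(X)$ be normal in $X$.
\begin{enumerate}
\item If $Y\le X$ and $YZ=X$, then $Y=X$.
\item $F(X/Z)=F(X)/Z$ and $k(X/Z)=k(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every maximal subgroup of the nilpotent group $F(X)$ is normal of prime index
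in $F(X)$, and so contains $Z$.

(a) We have $(Y\cap F(X))Z=F(X)$. Hence $Y\cap F(X)$ lies in no maximal
subgroup of $F(X)$. Thus $Y\ge F(X)\ge Z$ and $Y=X$.

(b) Write $F(X/Z)=D/Z$, so that $D\ge F(X)$, and let $P$ be a Sylow subgroup
of $D$. Then $PZ$ is normal in $X$, and the Frattini argument gives
$X=N_X(P)Z$. By (a), $P$ is normal in $X$. Thus $D$ is nilpotent and $D=F(X)$.
Each prime dividing $|F(X)|$ is the index of a maximal subgroup of $F(X)$, and
so divides $|F(X)/Z|$.
\end{proof}

\section{The groups of $F$-class 1}

Theorem \ref{main} is the induction step in the construction of solvable
groups. For completeness we treat the base of the induction here; this section
is not used later. The argument is a special case of the theory of compatible
pairs \cite{R81}, and it needs no calculation with cocycles.

Let $A$ be the direct product of elementary abelian groups with $|A|=\ell>1$.
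A group $Q\le\Aut(A)$ is \emph{$F$-relevant} if the only normal subgroup of
$Q$ that acts trivially on all factors of some series of $A$ is $1$. We use
two textbook facts \cite[Chapter 11 and 5.4.4]{R82}. The equivalence classes
of extensions of the $Q$-module $A$ by $Q$ correspond to $H^2(Q,A)$, and the
self-equivalences of each extension form a group isomorphic to $Z^1(Q,A)$.
Further, $C_X(F(X))\le F(X)$ for every finite solvable group $X$.

For $g\in\Aut(A)$, the rule $(g\delta)(u,v)=g(\delta(g^{-1}ug,g^{-1}vg))$ on
cocycles gives a map $e\mapsto ge$ from $H^2(Q,A)$ to $H^2(gQg^{-1},A)$.

\begin{theorem}\label{base}
\leavevmode
\begin{enumerate}
\item Up to isomorphism, the solvable groups of $F$-class $1$ and $F$-rank
$\ell$ are the extensions of $A$ by solvable $F$-relevant groups.
\item For $j=1,2$ let $X_j$ be an extension of $A$ by an $F$-relevant group
$Q_j$, with class $e_j\in H^2(Q_j,A)$. The restrictions to $A$ of the
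isomorphisms $X_1\to X_2$ are exactly the $g\in\Aut(A)$ with
$gQ_1g^{-1}=Q_2$ and $ge_1=e_2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) In an extension $X$ of $A$ by $Q$, the group $F(X)/A$ acts trivially on
the factors of $A\ge[A,F(X)]\ge\dots\ge1$. So $F(X)=A$ if $Q$ is $F$-relevant.
Conversely, let $X$ be solvable with $F(X)=A$. Then $Q=X/A$ embeds in
$\Aut(A)$. If a non-trivial normal subgroup of $Q$ acts trivially on the
factors of a series of $A$, then so does the last non-trivial term of its
derived series. This term is abelian, so its preimage in $X$ is a nilpotent
normal subgroup larger than $A$, a contradiction.

(b) Every isomorphism preserves $A$, since $F(X_j)=A$. Renaming each element
$a\in A$ of $X_1$ as $g(a)$ produces an extension $X_1'$ of $A$ by
$gQ_1g^{-1}$ with class $ge_1$. An isomorphism $X_1\to X_2$ restricting to $g$
is the same as an isomorphism $X_1'\to X_2$ fixing $A$ pointwise. The
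projections of $X_1'$ and $X_2$ to $\Aut(A)$ are given by conjugation, so such
a map commutes with them. It is thus the same as an equivalence of extensions.
\end{proof}

The case $Q_1=Q_2$ of (b) is \cite[Theorem 10]{EH}. The case $X_1=X_2$, where
restriction to $A$ has kernel $Z^1(Q_1,A)$, is \cite[Theorem 11]{EH}.

\section{Descendants}

In this section we first prove Theorem \ref{main}. We then reduce the acting
group and summarize the resulting algorithm. Sections \ref{cover} and
\ref{allow} follow the pattern of \cite{OB,N,EH}.

\subsection{The universal property of the covering group}\label{cover}

Call an epimorphism $\kappa\colon X\to G$ of finite groups \emph{admissible}
if its kernel has exponent dividing $k$ and is central in $\kappa^{-1}(F(G))$.
This preimage is then nilpotent and normal, so it equals $F(X)$, and $k(X)=k$.

For every normal subgroup $U$ of $G^*$ inside $M$, the projection $G^*/U\to G$
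is admissible. Thus $F(G^*/U)=F(G^*)/U$ and $k(G^*/U)=k$, and therefore
$\nu_i(G^*/U)=\nu_i(G^*)U/U$ for all $i$. The case $U=M$ gives $N\le M$ and
hence $\nu_{c+1}(G^*)=1$. The case $i=c$ gives
\begin{equation}\label{crit}
U \text{ is allowable}\iff \nu_c(G^*/U)=M/U\ne1.
\end{equation}

\begin{lemma}\label{univ}
Let $\kappa\colon X\to G$ be admissible, and let $z_i\in X$ satisfy
$\kappa(z_i)=g_i$ for $1\le i\le n$. Then $x_i\mapsto z_i$ defines a
homomorphism $\lambda\colon G^*\to X$ with $\kappa\lambda=\pi$.
\end{lemma}

\begin{proof}
The homomorphism $F_n\to X$ with $f_i\mapsto z_i$ sends $R$ into $\ker\kappa$
and $L$ into $\kappa^{-1}(F(G))$. So it is trivial on $[R,L]R^k$.
\end{proof}

Let $\beta\in\Aut(G)$. We say that a homomorphism between quotients of $G^*$
by subgroups of $M$ \emph{lies over} $\beta$ if it induces $\beta$ on
$G^*/M=G$. Since $\beta^{-1}\pi$ is admissible, Lemma \ref{univ} has the
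following special case.

\begin{remark}\label{endo}
Any elements $z_i\in G^*$ with $\pi(z_i)=\beta(g_i)$ define an endomorphism
$x_i\mapsto z_i$ of $G^*$ over $\beta$. If they generate the finite group
$G^*$, then this endomorphism belongs to $\autGM$.
\end{remark}

\subsection{Allowable subgroups}\label{allow}

\begin{proof}[Proof of Theorem \ref{main}(a)]
If $U$ is allowable, then $G^*/U$ is a descendant, by \eqref{crit} and
$\nu_{c+1}(G^*)=1$.

Conversely, let $H$ be a descendant, and let $\kappa\colon H\to G$ be an
epimorphism with kernel $\nu_c(H)\le\nu_1(H)$. By Lemma \ref{frat}(b), the
equation $\nu_{c+1}(H)=1$ says that $\kappa$ is admissible. Lemma \ref{univ}
gives $\lambda\colon G^*\to H$ with $\kappa\lambda=\pi$, and $\lambda$ is
surjective by Lemma \ref{frat}(a). Its kernel $U$ lies in $M$, and the
isomorphism $G^*/U\to H$ carries $M/U$ onto $\ker\kappa=\nu_c(H)\ne1$. So $U$
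is allowable by \eqref{crit}.
\end{proof}

\subsection{Lifting isomorphisms}\label{isom}

An automorphism $\alpha$ of $G^*$ \emph{induces} an isomorphism
$\iota\colon G^*/U_1\to G^*/U_2$ if $\alpha(x)U_2=\iota(xU_1)$ for all
$x\in G^*$. It suffices to check this on $x_1,\dots,x_n$, and comparing
kernels then gives $\alpha(U_1)=U_2$.

\begin{theorem}\label{lift}
Let $U_1,U_2\le M$ be normal in $G^*$. Every isomorphism
$\iota\colon G^*/U_1\to G^*/U_2$ that lies over some $\beta\in\Aut(G)$ is
induced by an element of $\autGM$.
\end{theorem}

\begin{proof}
We compare the following two sets of $|U_2|^n$ tuples:
\[ \Omega=x_1U_2\times\dots\times x_nU_2,\qquad
   \Omega'=\iota(x_1U_1)\times\dots\times\iota(x_nU_1). \]
Each is a product of $n$ cosets of $U_2$ that generate $G^*/U_2$. So for every
subgroup $Y\le G^*$,
\[ |\Omega\cap Y^{(n)}|=|\Omega'\cap Y^{(n)}|=
   \begin{cases} |Y\cap U_2|^n & \text{if } YU_2=G^*,\\
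                 0 & \text{otherwise.}\end{cases} \]
The sets $Y^{(n)}$ with $Y<G^*$ are closed under intersection. By
inclusion--exclusion, their union meets $\Omega$ and $\Omega'$ in equally many
tuples. It misses $(x_1,\dots,x_n)\in\Omega$, so it misses some
$(z_1,\dots,z_n)\in\Omega'$. These $z_i$ generate $G^*$ and satisfy
$\pi(z_i)=\beta(g_i)$. By Remark \ref{endo}, $x_i\mapsto z_i$ defines an
element of $\autGM$, and this element induces $\iota$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(b) and (c)]
As $N$ is characteristic, $\autGM$ permutes the allowable subgroups. Subgroups
in one orbit clearly have isomorphic quotients. If $U_1$ and $U_2$ are
allowable, then every isomorphism $G^*/U_1\to G^*/U_2$ maps $M/U_1$ onto
$M/U_2$ by \eqref{crit}. So it lies over an automorphism of $G$, and Theorem
\ref{lift} applies. This gives (b), and the case $U_1=U_2$ gives (c).
\end{proof}

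\begin{remark}\label{extra}
The case $U_1=U_2=M$ of Theorem \ref{lift} shows that $\autGM\to\Aut(G)$ is
surjective \cite[Theorem 14(a)]{EH}. Next, let $G^\circ$ be the covering group
for a second generating $n$-tuple of $G$. Apply the same count to the
preimages in $G^\circ$ of the two tuples. With Lemma \ref{univ} it gives an
epimorphism $G^*\to G^\circ$, and so $G^*\cong G^\circ$ by symmetry; compare
\cite[Theorem 13]{EH}.
\end{remark}

\subsection{Translations by the nucleus}\label{trans}

We now show that a computation does not need all of $\autGM$. The proofs in
this subsection do not use Theorem \ref{lift}.

Let $a=(a_1,\dots,a_n)\in N^{(n)}$. Since $N\le\nu_1(G^*)$, the elements
$x_ia_i$ generate $G^*$ by Lemma \ref{frat}(a). By Remark \ref{endo} they
define an automorphism
\[ \tau_a\colon G^*\to G^*,\qquad x_i\mapsto x_ia_i, \]
which we call a \emph{translation}. The translations are exactly the
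automorphisms acting trivially on $G^*/N$, so they form a normal subgroup $T$
of $\autGM$.

\begin{lemma}\label{T}
\leavevmode
\begin{enumerate}
\item The map $a\mapsto\tau_a$ is an isomorphism $N^{(n)}\to T$.
\item If $U_1$ and $U_2$ are allowable, then every isomorphism
$\iota\colon G^*/U_1\to G^*/U_2$ over the identity is induced by a
translation.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The group $N$ is central in $F(G^*)$ and has exponent dividing $k$. So a
translation fixes all commutators and $k$-th powers of elements of $F(G^*)$.
Hence it fixes $N\le\nu_1(G^*)$ pointwise, and $\tau_a\tau_b=\tau_{ab}$. The
map is clearly bijective.

(b) The coset $\iota(x_iU_1)$ lies in $x_iM=x_iNU_2$, so it equals
$x_ia_iU_2$ for some $a_i\in N$. Then $\tau_a$ induces $\iota$.
\end{proof}

\begin{theorem}\label{small}
Let $B\le\autGM$ contain $T$ and map onto $\Aut(G)$. Then Theorem
\ref{main}(b) and (c) hold with $B$ in place of $\autGM$.
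\end{theorem}

\begin{proof}
Let $U_1,U_2$ be allowable. By \eqref{crit}, an isomorphism
$\iota\colon G^*/U_1\to G^*/U_2$ lies over some $\beta\in\Aut(G)$. Choose
$\alpha\in B$ over $\beta$, and let
$\bar\alpha\colon G^*/U_1\to G^*/\alpha(U_1)$ be the induced isomorphism. By
Lemma \ref{T}(b), $\iota\bar\alpha^{-1}$ is induced by some $\tau\in T$. So
$\iota$ is induced by $\tau\alpha\in B$.
\end{proof}

If the $g_i$ are distinct and permuted by $\Aut(G)$, then $\Aut(G)$ lifts to
$G^*$ by permuting the $x_i$. For such generating sets Theorem \ref{small}
proves Theorem \ref{main} with no count. For arbitrary generating sets we need
the count only to make the lifts invertible, and the classification of
descendants does not require this.

\begin{theorem}\label{nocount}
For each $\beta\in\Aut(G)$ let $\sigma_\beta$ be any endomorphism of $G^*$
over $\beta$. Taking preimages $U\mapsto\sigma_\beta^{-1}(U)$ defines a right
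action of $\Aut(G)$ on the set of $T$-orbits of allowable subgroups. The
action is independent of the choice of the $\sigma_\beta$, and its orbits
correspond bijectively to the isomorphism types of descendants of $G$.
\end{theorem}

\begin{proof}
Let $U$ be allowable and put $V=\sigma_\beta^{-1}(U)\le M$. We have
$\sigma_\beta(G^*)M=G^*$ and $M/U\le\nu_1(G^*/U)$. By Lemma \ref{frat}(a),
$\sigma_\beta$ therefore gives an isomorphism $G^*/V\to G^*/U$ over $\beta$.
It maps $M/V$ onto $M/U$, so $V$ is allowable by \eqref{crit}. By Lemma
\ref{T}(b), the $T$-orbit of $V$ consists of exactly those allowable $W$ for
which some isomorphism $G^*/W\to G^*/U$ lies over $\beta$. This description
depends only on $\beta$ and the $T$-orbit of $U$, and it is compatible with
composition. So we obtain an action. The last claim follows from Theorem
\ref{main}(a), since by \eqref{crit} every isomorphism between allowable
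quotients lies over some $\beta$.
\end{proof}

\subsection{The resulting algorithm}

By Remark \ref{extra} and Theorem \ref{small}, the following procedure returns
each descendant of $G$ exactly once up to isomorphism, together with its
automorphism group. We have not implemented it.

\medskip\noindent
{\bf Algorithm} {\it DescendantsByTranslations( $G$, $\Aut(G)$ )}
\begin{itemize}
\item Compute $G^*$, $M$, $N$ and the allowable subgroups.
\item For each $i$ and each generator $b$ of $N$, form the translation that
maps $x_i$ to $x_ib$ and fixes the other $x_j$.
\item Let $B$ be generated by these translations and one lift to $\autGM$ of
each generator of $\Aut(G)$.
\item For one allowable subgroup $U$ in each $B$-orbit, return $G^*/U$ and the
automorphisms induced on it by the stabilizer of $U$ in $B$.
\end{itemize}

The second step replaces the computation of $Z^1(G,M)$, of the centralizer of
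$G$ in $\Aut(M)$, and of the stabilizer of a class in $H^2(G,M)$.

\subsection{Examples}

The translations cannot be omitted. Let $G=\langle g\rangle$ have prime order
$p$, with generators $(g,1)$. Then
$G^*=\langle x_1\rangle\times\langle x_2\rangle\cong C_{p^2}\times C_p$, with
$M=\langle x_1^p,x_2\rangle$ and $N=\langle x_1^p\rangle$. The allowable
subgroups are $\langle x_2x_1^{pj}\rangle$ for $0\le j<p$. The power maps lift
all of $\Aut(G)$ and fix each of these subgroups. The translations permute
them transitively, and the only descendant is $C_{p^2}$.

The endomorphisms in Theorem \ref{nocount} need not be invertible, even for
minimal $n$. Let $G=S_3$, with $g_1$ of order $3$ and $g_2$ of order $2$. Put
$u=x_2^2$ and $v=x_1x_1^{x_2}$. Then
\[ F(G^*)=\langle x_1\rangle\times\langle u\rangle\times\langle v\rangle
   \cong C_9\times C_3\times C_3,\quad
   M=\langle x_1^3,u,v\rangle,\quad N=\langle x_1^3\rangle. \]
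The endomorphism with $x_1\mapsto x_1$ and $x_2\mapsto x_2^3$ lies over the
identity and maps $u$ to $1$. Since $x_2$ inverts $N$ and centralizes $u$ and
$v$, the only allowable subgroup is $\langle u,v\rangle$. So the only
descendant of $S_3$ is the dihedral group of order $18$.

\begin{thebibliography}{99}

\bibitem{BDH} S.~Barrera Acevedo, H.~Dietrich and M.~Horn.
Computing canonical labellings of finite solvable groups.
arXiv:2606.26030, 2026.

\bibitem{BEO} H.~U. Besche, B.~Eick and E.~A. O'Brien.
A millennium project: constructing small groups.
\emph{Internat. J. Algebra Comput.}, 12:623--644, 2002.

\bibitem{DH} H.~Dietrich and A.~Hulpke.
Universal covers of finite groups.
\emph{J. Algebra}, 569:681--712, 2021. arXiv:1910.11453.

\bibitem{EH} B.~Eick and M.~Horn.
The construction of finite solvable groups revisited.
\emph{J. Algebra}, 408:166--182, 2014. arXiv:1306.4239.

\bibitem{FJ} M.~D. Fried and M.~Jarden.
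\emph{Field Arithmetic}. Springer, third edition, 2008.

\bibitem{G54} W.~Gasch\"utz.
\"Uber modulare Darstellungen endlicher Gruppen, die von freien Gruppen
induziert werden. \emph{Math. Z.}, 60:274--286, 1954.

\bibitem{G55} W.~Gasch\"utz.
Zu einem von B.~H. und H.~Neumann gestellten Problem.
\emph{Math. Nachr.}, 14:249--252, 1955.

\bibitem{N} A.~C. Niemeyer.
A finite soluble quotient algorithm.
\emph{J. Symbolic Comput.}, 18:541--561, 1994. arXiv:1801.09268.

\bibitem{OB} E.~A. O'Brien.
The $p$-group generation algorithm.
\emph{J. Symbolic Comput.}, 9:677--698, 1990.

\bibitem{R81} D.~J.~S. Robinson.
Applications of cohomology to the theory of groups.
In \emph{Groups -- St Andrews 1981}, London Math. Soc. Lecture Note Ser. 71,
pages 46--80. Cambridge University Press, 1982.

\bibitem{R82} D.~J.~S. Robinson.
\emph{A Course in the Theory of Groups}. Springer, 1982.

\end{thebibliography}
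\end{document}
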